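\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\HS}{\mathrm{HS}}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{thmletter}{Theorem}
\renewcommand{\thethmletter}{\Alph{thmletter}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\begin{center}
{\large\textbf{Berry--Esseen smoothing inequalities for Wasserstein metrics of every order on compact Lie groups}}

\vspace{5mm}

{\footnotesize \textbf{Keywords:} optimal transport, Fourier transform, compact group, Whitney partition, spectral gap, spherical design, Kronecker sequence, empirical measure}

{\footnotesize \textbf{Mathematics Subject Classification (2020):} 43A77, 49Q22, 60B15}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
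\end{center}

\vspace{5mm}

\begin{abstract}
We bound the Wasserstein distance $W_p$, $1\le p<\infty$, of two arbitrary probability measures on a compact Lie group by finitely many of their Fourier coefficients, with best possible exponents. Borda proved such an inequality for $p\le 1$; its extension to $p>1$ by Borda and Cuenin requires one of the measures to dominate a multiple of the Haar measure. Our inequality belongs to a family which contains both results up to constants, and which reaches $W_\infty$. The proof inserts a smooth function between the two Kantorovich potentials. We deduce that the Lubotzky--Phillips--Sarnak sets are optimal in $W_p$ for all $p<3$, and that badly approximable Kronecker sequences in dimension $n\ge2$ are optimal in $W_\infty$. We also remove the logarithm from the convergence rate of empirical measures in the critical case $p=n/2>1$.
\end{abstract}

\section{Introduction}

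A smoothing inequality says that two probability measures are close as soon as their Fourier transforms are close up to some frequency $M$, at the price of an error which tends to zero with $1/M$. The prototype is the Berry--Esseen inequality for distribution functions on the line. On a compact, connected Lie group $G$ with geodesic distance $\rho$, it is natural to measure closeness by the Wasserstein metrics
\[ W_p(\nu_1,\nu_2)=\inf_{\vartheta}\|\rho\|_{L^p(\vartheta)} \qquad (1\le p\le\infty), \]
where $\vartheta$ runs over the couplings of the Borel probability measures $\nu_1$ and $\nu_2$. For $0<p<1$ one minimizes $\int\rho^p\dd\vartheta$ instead.

Write $\mu_G$ for the Haar probability measure and $n$ for the dimension of $G$. An irreducible unitary representation $\pi\in\widehat G$ has dimension $d_\pi$, highest weight $\lambda_\pi$ and Laplace eigenvalue $-\kappa_\pi$; see Section \ref{notation}. Our starting point is the following theorem. For the torus, see also Bobkov and Ledoux \cite{BL1}.

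\begin{thmletter}[Borda \cite{Borda1}]\label{thmA}
If $0<p\le1$ and $M>0$, then all $\nu_1,\nu_2$ satisfy
\[ W_p(\nu_1,\nu_2)\ll_G \frac1{M^p}+M^{1-p}\Bigg(\sum_{0<|\lambda_\pi|<M}\frac{d_\pi}{\kappa_\pi}\|\widehat{\nu_1}(\pi)-\widehat{\nu_2}(\pi)\|_{\HS}^2\Bigg)^{1/2}. \]
\end{thmletter}

\noindent The proof uses that $W_p$ is dual to a H\"older norm, which is no longer so when $p>1$. After work on $W_2$ by Brown and Steinerberger \cite{BS} and Borda \cite{Borda2}, all finite orders were reached under an additional hypothesis.

\begin{thmletter}[Borda--Cuenin {\cite[Theorem 4]{BC}}]\label{thmB}
Suppose that $\nu_2\ge c\mu_G$ with $c>0$. Let $1<p<\infty$ and $q=\min\{p/(p-1),2\}$. For $M>M_0=M_0(G)$,
\[ W_p(\nu_1,\nu_2)\le \frac{C(G,p)}{M-M_0}+\frac{p}{c^{1-1/p}}\Bigg(\sum_{0<|\lambda_\pi|<M}\frac{d_\pi^{2-q/2}}{\kappa_\pi^{q/2}}\|\widehat{\nu_1}(\pi)-\widehat{\nu_2}(\pi)\|_{\HS}^q\Bigg)^{1/q}. \]
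\end{thmletter}

\noindent Theorem \ref{thmB} does not apply to two singular measures, and both of its constants blow up as $p\to\infty$, the first one exponentially. The same paper treats $W_\infty$ on tori and spheres, using infinitely many Fourier coefficients and a lower bound for the $\nu_1$-measure of small balls. We remove these restrictions.

\begin{thm}\label{simple}
Let $\nu_1,\nu_2$ be Borel probability measures on a compact, connected Lie group $G$, and let $M>0$. For every $1\le p<\infty$,
\begin{equation}\label{free}
W_p(\nu_1,\nu_2)\ll_{G,p}\frac1M+\Bigg(\sum_{0<|\lambda_\pi|<M}\frac{d_\pi}{\kappa_\pi^{p}}\|\widehat{\nu_1}(\pi)-\widehat{\nu_2}(\pi)\|_{\HS}^2\Bigg)^{1/(2p)}.
\end{equation}
If $\nu_2\ge c\mu_G$ with $c>0$, then for every $2\le p<\infty$,
\begin{equation}\label{half}
W_p(\nu_1,\nu_2)\ll_{G,p}\frac1M+\Bigg(\frac1c\sum_{0<|\lambda_\pi|<M}\frac{d_\pi}{\kappa_\pi^{p/2}}\|\widehat{\nu_1}(\pi)-\widehat{\nu_2}(\pi)\|_{\HS}^2\Bigg)^{1/p}.
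\end{equation}
If $c\mu_G\le\nu_2\le b\mu_G$ with $c>0$, then
\begin{equation}\label{infty}
W_\infty(\nu_1,\nu_2)\ll_{G}\frac b{cM}+\frac1c\sum_{0<|\lambda_\pi|<M}\frac{d_\pi^{3/2}}{\kappa_\pi^{1/2}}\|\widehat{\nu_1}(\pi)-\widehat{\nu_2}(\pi)\|_{\HS}.
\end{equation}
\end{thm}

\noindent Inequality \eqref{free} extends Theorem \ref{thmA} to all finite orders with no hypothesis on the measures. In \eqref{free} and \eqref{half}, neither the power of $\kappa_\pi$ nor the outer exponent can be increased. All three estimates are instances of Theorem \ref{main} below. Another instance is Theorem \ref{thmB} with $C(G,p)\ll_G p$, and with the factor $p$ in the second term replaced by a constant depending only on $G$. Unlike \cite{Borda1} and \cite{BC}, we do not compute numerical constants.

The new weights can gain a power in applications. For the sets of $2N$ rotations constructed by Lubotzky, Phillips and Sarnak \cite{LPS}, inequality \eqref{half} turns the spectral gap into the optimal rate $W_p\ll N^{-1/3}$ for all $p<3$. Theorem \ref{thmB} does this only for $p\le2$. In $W_\infty$ we obtain the optimal rate for spherical designs, and we answer a question of Borda and Giannoni \cite{BG} on Kronecker sequences.

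Our method also applies to the empirical measure $\overline\nu_N$ of $N$ independent samples from a measure $\nu$. For compactly supported $\nu$ on $\mathbb R^n$, Fournier and Guillin \cite{FG} bound $\E W_p(\overline\nu_N,\nu)^p$ by a constant times $N^{-p/n}$, $N^{-1/2}\log(1+N)$ or $N^{-1/2}$, according as $p<n/2$, $p=n/2$ or $p>n/2$. When $n=2$ and $p=1$, a factor $\sqrt{\log N}$ is unavoidable \cite{AKT}. In higher dimensions no logarithm is needed.

\begin{thm}\label{critical}
Let $n=\dim G\ge3$ and $p=n/2$. Let $\zeta_1,\dots,\zeta_N$ be pairwise independent $G$-valued random variables with an arbitrary common distribution $\nu$, and let $\overline\nu_N=N^{-1}\sum_{k=1}^N\delta_{\zeta_k}$. Then
\[ \E W_p(\overline\nu_N,\nu)^p\ll_G N^{-1/2}. \]
\end{thm}

Several other results are close to ours. Theorem \ref{thmB} rests on comparing $W_p$ with a dual Sobolev norm of order one, as in Peyre \cite{Peyre}. Test functions of higher smoothness appear in Rio's inequality \cite{Rio}, which bounds $W_p^p$ on the line by the Zolotarev distance of order $p$. Bo\l botowski and Bouchitt\'e \cite{BB} extended its case $p=2$ to $\mathbb R^n$, and Bobkov and Ledoux \cite{BL2} bounded Zolotarev distances by Fourier sums. These are Euclidean counterparts of \eqref{free} for $n=1$ and for $p=2$; we know of none for general $n$ and $p$. Sodin and Tsirelson \cite{ST}, building on work of Laczkovich, bounded the $W_\infty$ distance from the Lebesgue measure on $\mathbb R^n$ by the size of a vector field or of a potential. Their theorem is the Euclidean forerunner of \eqref{infty}.

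Section \ref{results} contains the notation, the general inequality, its sharpness and the applications. The general inequality is proved in Section \ref{proofs}, and Theorem \ref{critical} in Section \ref{criticalproof}.

\section{Results}\label{results}

\subsection{Notation}\label{notation}

The group $G$ is compact and connected, of dimension $n\ge1$, with identity $e$. Its Lie algebra $\mathfrak g$ carries a fixed Ad-invariant inner product, so that $\rho$ is bi-invariant. We put $|x|=\rho(x,e)$ and $D=\operatorname{diam}G$. Balls $B(x,t)$ are closed, and $\mu_G(B(x,t))\asymp t^n$ for $0<t\le D$. The norms $\|\cdot\|_q$ refer to $\mu_G$, and $q'$ is the exponent conjugate to $q$. All constants may depend on $G$ and its metric.

Let $X_1,\dots,X_n$ be an orthonormal basis of $\mathfrak g$, viewed as left invariant vector fields. They are skew-adjoint and commute with $L=-\sum_kX_k^2$. The operator $L$ is invertible on smooth functions of mean zero. We write $|\nabla^kf|$ for the Euclidean norm of the vector of all derivatives $X_{i_1}\cdots X_{i_k}f$.

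For $\pi\in\widehat G$ we have $L\pi=\kappa_\pi\pi$, and hence $\|\mathrm d\pi(X_k)\|_{\mathrm{op}}\le\kappa_\pi^{1/2}$. The formulas for $\kappa_\pi$ and $d_\pi$ in terms of $\lambda_\pi$ (see \cite[Section 2.1]{Borda1}) give
\begin{equation}\label{weyl}
\kappa_\pi\asymp|\lambda_\pi|^2,\qquad \sum_{|\lambda_\pi|\le M}d_\pi^2\ll M^n\quad(M\ge1).
\end{equation}
The Fourier transform of a finite signed measure $\sigma$ is $\widehat\sigma(\pi)=\int_G\pi(x)^*\dd\sigma(x)$, and a function $f$ is identified with $f\mu_G$. With $\|\cdot\|_{\HS}$ the Hilbert--Schmidt norm, set
\[ E_{s,q}(\sigma,M)=\Bigg(\sum_{0<|\lambda_\pi|<M}\frac{d_\pi^{2-q/2}}{\kappa_\pi^{sq/2}}\|\widehat\sigma(\pi)\|_{\HS}^q\Bigg)^{1/q},\qquad E_{s,q}(\sigma)=E_{s,q}(\sigma,\infty). \]
The Hausdorff--Young inequality, obtained by interpolating between Fourier inversion and Parseval's formula, states that for smooth $f$ of mean zero
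\begin{equation}\label{HY}
\|f\|_{q'}\le E_{0,q}(f)\qquad(1\le q\le2).
\end{equation}
We also use that $W_p$ is nondecreasing in $p\ge1$ and tends to $W_\infty$ as $p\to\infty$.

\subsection{Berry--Esseen inequalities of every order}

Let $1\le p\le\infty$ and $0\le c\le1$. Call a pair of real numbers $(s,q)$ \emph{admissible} if $1\le s\le p$ and $1\le q\le2$, and if moreover $s=p$ in case $c=0$. Define
\begin{equation}\label{theta}
\theta=\theta(p,s,q)=\min\left\{\frac1s,\ \frac{1+n/p}{s+n/q'}\right\}.
\end{equation}
The minimum is the first entry if $p\le sq'$, and the second if $p\ge sq'$. For admissible pairs we have $1/p\le\theta\le1$. If $s=p$, then $\theta=1/p$, and we read $c^{1/p-\theta}$ as $1$ even when $c=0$.

\begin{thm}\label{main}
Let $\nu_1,\nu_2$ be Borel probability measures on $G$ with $c\mu_G\le\nu_2\le b\mu_G$, where $0\le c\le1\le b\le\infty$; the values $c=0$ and $b=\infty$ impose no condition. Let $1\le p\le\infty$, and let $(s,q)$ be admissible. For every $M>0$,
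\[ W_p(\nu_1,\nu_2)\ll\frac{\min\{p,b/c\}}{M}+c^{1/p-\theta}E_{s,q}(\nu_1-\nu_2,M)^\theta, \]
and the implied constant depends only on $G$ and $s$.
\end{thm}

\noindent Inequalities \eqref{free}, \eqref{half} and \eqref{infty} are the cases $(s,q)=(p,2)$, $(p/2,2)$ and $(1,1)$. The choice $s=1$, $q=\min\{p',2\}$ gives the improved form of Theorem \ref{thmB}.

\begin{remark}
Let $g\ge0$ be nondecreasing with $g(ut)\ll u^pg(t)$ for $u\ge1$, where $1\le p<\infty$, and let $W_g=\inf_\vartheta\int g(\rho)\dd\vartheta$. Since $g(t)\ll g(1/M)(1+M^pt^p)$, inequality \eqref{free} gives
\[ W_g(\nu_1,\nu_2)\ll g(1/M)\big(1+M^pE_{p,2}(\nu_1-\nu_2,M)\big). \]
For subadditive $g$ we have $g(ut)\le2ug(t)$ and may take $p=1$. Up to constants, this recovers Theorem \ref{thmA} and its version in \cite{Borda1} for an arbitrary modulus of continuity.
\end{remark}

The following companion of Theorem \ref{main} has no frequency cutoff, and allows two parts of $\nu_1-\nu_2$ to be measured in different norms.

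\begin{prop}\label{comparison}
Let $1\le p\le\infty$ and $\nu_2\ge c\mu_G$. Suppose that $\nu_1-\nu_2=(f_1+f_2)\mu_G$ with $f_1,f_2$ smooth and of mean zero. If $(s_j,q_j)$ is admissible and $\theta_j=\theta(p,s_j,q_j)$ for $j=1,2$, then
\[ W_p(\nu_1,\nu_2)\ll_{G,s_1,s_2}\sum_{j=1}^2c^{1/p-\theta_j}E_{s_j,q_j}(f_j)^{\theta_j}. \]
If $s_j=1$, then $E_{s_j,q_j}(f_j)$ may be replaced by $\|\nabla L^{-1}f_j\|_{q_j'}$.
\end{prop}

We now turn to sharpness. By \eqref{weyl} and Carath\'eodory's theorem, for $M\ge1$ some probability measure $\nu$ with $O(M^n)$ atoms has $\widehat\nu(\pi)=0$ for $0<|\lambda_\pi|<M$. By volume comparison, a measure with $N$ atoms is at $W_1$-distance $\gg N^{-1/n}$ from $\mu_G$. So the first term of Theorem \ref{main} has the right order in $M$; we do not claim that the factor $\min\{p,b/c\}$ is optimal. For $q=2$ the second term is attained, including the power of $c$.

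\begin{prop}\label{sharp}
Let $1\le p\le\infty$, $1\le s<\infty$, $0<c\le1$ and $\theta=\theta(p,s,2)$. There are pairs $\nu_1\ne\nu_2$ with $\nu_2\ge c\mu_G$ and $E_{s,2}(\nu_1-\nu_2)$ arbitrarily small such that
\[ W_p(\nu_1,\nu_2)\gg_{G,s}c^{1/p-\theta}E_{s,2}(\nu_1-\nu_2)^\theta. \]
\end{prop}

\begin{proof}
Fix a nonzero real $\psi\in C^\infty(\mathfrak g)$ supported in the unit ball, and let $l=\lceil s/2\rceil$. For small $R>0$ define $\psi_R$, supported in $B(e,R)$, by $\psi_R(\exp X)=\psi(X/R)$. As $R\to0$, the function $X\mapsto R^{2l}(L^l\psi_R)(\exp RX)$ converges in $C^1$ on the unit ball to $(-\Delta_{\mathfrak g})^l\psi\not\equiv0$.

Take $J$ disjoint balls $B(z_j,R)$ whose union $\Omega$ omits a point $z$, and put
\[ V=JR^n,\qquad \Psi(x)=\delta R^{2l}\sum_{j=1}^J\psi_R(z_j^{-1}x),\qquad f=L^l\Psi. \]
For a small constant $\delta>0$ we have $|f|\le1$, $|\nabla f|\ll1/R$, $\|f\|_2^2\asymp V$ and $\|\Psi\|_2^2\ll R^{4l}V$. As $\kappa^{-s}\le R^{2s}(1+(R^2\kappa)^{-2l})$, Parseval's formula gives $E_{s,2}(f)\ll R^sV^{1/2}$.

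Let $\nu_2=c\mu_G+(1-c)\delta_z$ and $\nu_1=\nu_2+cf\mu_G$. Any coupling $\vartheta$ gives mass $\ll cV$ to the pairs with a coordinate in $\Omega$, so by H\"older's inequality
\[ cV\ll\int(f(x)-f(y))\dd\vartheta(x,y)\ll R^{-1}\|\rho\|_{L^p(\vartheta)}(cV)^{1-1/p}. \]
Hence $W_p(\nu_1,\nu_2)\gg R(cV)^{1/p}$, while $E_{s,2}(\nu_1-\nu_2)\ll cR^sV^{1/2}$. The choices $J\asymp R^{-n}$ and $J=1$ yield the two entries in \eqref{theta}.
\end{proof}

\subsection{Applications}

\subsubsection{Spectral gaps}

Suppose that $\|\widehat\nu(\pi)\|_{\mathrm{op}}\le\beta\le1$ for all nontrivial $\pi$. This means that the Markov operator of $\nu$ has norm at most $\beta$ on functions of mean zero. For $n\ge3$, Theorems \ref{thmA} and \ref{thmB} give $W_p(\nu,\mu_G)\ll\beta^{2/n}$ for $1\le p\le2$, and $W_p(\nu,\mu_G)\ll\beta^{p'/n}$ for $2<p<\infty$. We improve the exponent throughout the latter range.

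\begin{cor}\label{gap}
If $n\ge3$, then
\[ W_p(\nu,\mu_G)\ll_{G,p}\begin{cases}\beta^{2/n}&\text{if }1\le p<n,\\ \beta^{2/n}\log^{1/n}(2/\beta)&\text{if }p=n,\\ \beta^{1/n+1/p}&\text{if }n<p\le\infty.\end{cases} \]
\end{cor}

\begin{proof}
We have $\|\widehat\nu(\pi)\|_{\HS}^2\le d_\pi\beta^2$. For $2\le p\le n$ use \eqref{half} and \eqref{weyl} with $M=\beta^{-2/n}$; smaller $p$ follow by monotonicity.

Let $p>n$. Convolving with a smooth probability density supported near $e$, we may assume that $\nu$ has a smooth density. Write it as $1+f_1+f_2$, where $f_1$ collects the frequencies $0<|\lambda_\pi|<M=\beta^{-1/n}$. Take $q_1=q_2=2$, $s_1=1$, and a real number $s_2$ with $n/2<s_2\le p/2$. By \eqref{weyl},
\[ E_{s_j,2}(f_j)\ll\beta M^{n/2-s_j}=\beta^{(s_j+n/2)/n}\qquad(j=1,2). \]
Since $\theta_j=(1+n/p)/(s_j+n/2)$, Proposition \ref{comparison} gives the claim.
\end{proof}

\noindent The third case is sharp: the Haar measure conditioned on the complement of a small ball $B(e,R)$ has $\beta\ll R^n$ and $W_p\gg R^{1+n/p}$. The first case is sharp on $\mathrm{SO}(3)$ by the next example. We do not know whether the logarithm at $p=n$ is needed.

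\subsubsection{Uniform distribution theory}

When $2N-1\equiv1\pmod4$ is prime, the uniform measure $\nu_N$ on the $2N$ rotations of \cite{LPS} satisfies the above hypothesis with $\beta=\sqrt{2N-1}/N$. Corollary \ref{gap} and the lower bound for measures with $2N$ atoms show that
\[ W_p(\nu_N,\mu_{\mathrm{SO}(3)})\asymp_p N^{-1/3}\qquad(1\le p<3). \]

On the torus, the $L^2$ discrepancy $D_2$ of $\nu$ with respect to balls is comparable to $E_{(n+1)/2,2}(\nu-\mu_G)$. Borda and Giannoni \cite[Theorem 3]{BG} proved that $W_2(\nu,\mu_G)\ll D_2^{2/(n+1)}$. By Theorem \ref{main} and Proposition \ref{sharp}, this bound holds for $W_p$, $p\ge1$, precisely when $p\le n+1$.

Borda and Cuenin \cite[Corollary 9]{BC} showed that spherical $t$-designs are within $O_d(p/t)$ of the uniform measure in $W_p$. The dependence on $p$ can be dropped.

\begin{cor}\label{designs}
Let $d\ge2$, $t\ge1$, and let $\nu$ be a probability measure on $S^d$ which integrates polynomials of degree at most $t$ in the same way as the uniform measure $\mu_{S^d}$. Then $W_\infty(\nu,\mu_{S^d})\ll_d1/t$.
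\end{cor}

\begin{proof}
Let $G=\mathrm{SO}(d+1)$, normalized so that $G\to G/\mathrm{SO}(d)=S^d$ is a Riemannian submersion. Let $\widetilde\nu$ be the right $\mathrm{SO}(d)$-invariant lift of $\nu$. Averaging an entry of $\pi$ over the fibres gives zero or a spherical harmonic with eigenvalue $\kappa_\pi$. Thus the Fourier transform of $\widetilde\nu$ vanishes for $0<\kappa_\pi\le t^2$, and $W_\infty(\widetilde\nu,\mu_G)\ll1/t$ by \eqref{infty}. The projection to $S^d$ does not increase distances.
\end{proof}

Let $\|\cdot\|$ denote the distance to the nearest integer. A vector $\alpha\in\mathbb R^n$ is badly approximable if $\|\langle k,\alpha\rangle\|\gg|k|^{-n}$ for $k\in\mathbb Z^n\setminus\{0\}$. For such $\alpha$ and $n\ge2$, Borda and Giannoni \cite[Theorem 1]{BG} proved the rate $(\log N)^{(n+1)/(2n)}N^{-1/n}$ for the Kronecker sequence in $W_\infty$, and left open whether the logarithm is necessary. It is not. The case of Proposition \ref{comparison} used here could also be taken from \cite{ST}; the additional idea is an average over shifts of the index.

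\begin{cor}\label{kronecker}
Let $G=\mathbb R^n/\mathbb Z^n$ with $n\ge2$, let $\alpha$ be badly approximable, and let $\nu_N=N^{-1}\sum_{l=1}^N\delta_{l\alpha}$. Then $W_\infty(\nu_N,\mu_G)\ll_\alpha N^{-1/n}$.
\end{cor}

\begin{proof}
Put $\varepsilon=N^{-1/n}$, and fix a smooth probability density $\eta$ supported in the unit ball of $\mathbb R^n$. Convolving $\nu_N$ with $\varepsilon^{-n}\eta(\cdot/\varepsilon)$ moves mass by at most $\varepsilon$, and produces a smooth density $1+f$. By Proposition \ref{comparison} with $p=\infty$, $s_1=q_1=1$ and $f_2=0$, it suffices to prove $\|\nabla L^{-1}f\|_\infty\ll\varepsilon$.

Choose a smooth $\chi$ supported in $\{1/2\le|\xi|\le2\}$ with $\sum_{j\ge0}\chi(2^{-j}\xi)=1$ for $|\xi|\ge1$. Then $\nabla L^{-1}f(x)=N^{-1}\sum_{j\ge0}\sum_{l=1}^N\Psi_j(x-l\alpha)$, where
\[ \Psi_j(x)=\sum_{k\ne0}\chi(2^{-j}k)\,\widehat\eta(\varepsilon k)\frac{ik}{2\pi|k|^2}e^{2\pi i\langle k,x\rangle}. \]
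Fix $j$, and set $Q=2^{jn}$ and $A_j=2^{j(n-1)}(1+2^j\varepsilon)^{-n}$. The coefficients of $\Psi_j$ are $O(A_j/Q)$, and Poisson summation gives $|\Psi_j(x)|\ll A_j(1+2^j|x|)^{-n-1}$.

By the transference theorem \cite[Chapter V]{Cassels}, a badly approximable vector satisfies $\rho(l\alpha,0)\gg|l|^{-1/n}$ for integers $l\ne0$. Any $Q$ consecutive points $l\alpha$ are therefore $\gg2^{-j}$ apart, and the sum of $|\Psi_j(x-l\alpha)|$ over them is $O(A_j)$. Shifting the range of $l$ by $1\le m\le Q$ and averaging, we get
\[ \begin{split}\bigg|\sum_{l=1}^N\Psi_j(x-l\alpha)\bigg|&\ll A_j+\bigg|\frac1Q\sum_{m=1}^Q\sum_{l=1}^N\Psi_j(x-(l+m)\alpha)\bigg|\\&\ll A_j+\frac{A_j}{Q^2}\sum_{0<|k|\le2^{j+1}}\frac1{\|\langle k,\alpha\rangle\|^2}\ll A_j.\end{split} \]
The last step holds because the numbers $\langle k,\alpha\rangle$, $|k|\le2^{j+1}$, are $\gg1/Q$ apart modulo $1$. Finally, $n\ge2$ gives $N^{-1}\sum_jA_j\ll N^{-1}\varepsilon^{1-n}=\varepsilon$.
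\end{proof}

\subsubsection{Empirical measures}

For pairwise independent samples, $\sigma=\overline\nu_N-\nu$ satisfies $\E\|\widehat\sigma(\pi)\|_{\HS}^2\le d_\pi/N$. Inequality \eqref{free} with $M=N^{1/n}$ thus bounds $\E W_p(\overline\nu_N,\nu)^p$ by $O(N^{-p/n})$ if $1\le p<n/2$, and by $O(N^{-1/2})$ if $p\ge1$ and $p>n/2$, uniformly in $\nu$. At $p=n/2$ it gives $O(N^{-1/2}\log^{1/2}(2N))$, and Theorem \ref{critical} removes the remaining factor when $n\ge3$. Its rate is attained by independent samples from a measure with two atoms.

The cube $[0,1/2]^n$ embeds isometrically in the torus. After scaling, Theorem \ref{critical} therefore holds for measures on any fixed bounded subset of $\mathbb R^n$. For instance, every probability measure on $[0,1]^4$ satisfies $\E W_2(\overline\nu_N,\nu)^2\le CN^{-1/2}$ with an absolute constant $C$.

\section{Proof of Theorem \ref{main}}\label{proofs}

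Throughout, $\sigma=\nu_1-\nu_2$ and $W_p=W_p(\nu_1,\nu_2)$. For $p>1$, Kantorovich duality expresses $W_p^p$ as $\int u\dd\nu_1-\int v\dd\nu_2$ with two different functions $u\le v$. After slightly lowering $u$, we find a smooth $h$ and a margin $w>0$ with $u\le h\le v-w$. This replaces the dual expression by $\int h\dd\sigma-\int w\dd\nu_2$. The first integral is linear in $\sigma$, and so is open to Fourier analysis. The derivatives of $h$ are controlled by the margin, so when $c>0$ the second integral absorbs part of the first.

Inserting a regular function between two potentials recalls Ilmanen's lemma \cite{Ilmanen}, which corresponds to the quadratic cost. Our construction uses the partition of unity from Whitney's extension theorem \cite[Chapter VI]{Stein}. The kernel is of Jackson type. Passing to a polynomial majorant is the usual device in Erd\H os--Tur\'an inequalities; compare \cite{CGT}.

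\subsection{Construction of the kernel}

\begin{lem}\label{kernel}
There is $C_0=C_0(G)$ such that for $1\le p<\infty$ and $M\ge C_0p$ there exists a central trigonometric polynomial $K\ge0$ with $K(x^{-1})=K(x)$, $\int K\dd\mu_G=1$, $\widehat K(\pi)=0$ for $|\lambda_\pi|\ge M$, and
\[ \left(\int_G|x|^pK(x)\dd\mu_G(x)\right)^{1/p}\ll_G\frac pM. \]
\end{lem}

\begin{proof}
Fix a faithful unitary representation $\tau$ of $G$, of dimension $d$, and let $\Lambda$ be the largest norm of its weights. The function
\[ \xi(x)=\frac{\|\tau(x)-I\|_{\HS}^2}{4d}=\frac{2d-\operatorname{tr}\tau(x)-\overline{\operatorname{tr}\tau(x)}}{4d} \]
is central, invariant under inversion, and takes values in $[0,1]$. As $\tau$ is a smooth embedding, $\xi(x)\asymp|x|^2$. Write $\xi=\sin^2\omega$ with $0\le\omega\le\pi/2$, so that $\omega(x)\asymp|x|$.

Let $m=\lceil(p+n+1)/2\rceil\le(n+2)p$, $C_0=(n+2)\Lambda$ and $Q=\lfloor M/(m\Lambda)\rfloor$. Then $Q\ge1$ and $Q\gg M/p$. Put
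\[ P=\left(\frac{\sin Q\omega}{Q\sin\omega}\right)^{2m},\qquad K=\frac P{\int P\dd\mu_G}. \]
The function $P$ is a polynomial in $\xi$ of degree $m(Q-1)$. Weights add under tensor products, so $P$ involves only representations with $|\lambda_\pi|\le m(Q-1)\Lambda<M$.

With $y=2Q\omega/\pi$, we have $P\ge4^{-m}$ where $y\le1$, and $y^pP\le\min\{1,y^{-n-1}\}$ everywhere. Therefore $\int P\dd\mu_G\gg4^{-m}Q^{-n}$ and $\int|x|^pP\dd\mu_G\le(C/Q)^pQ^{-n}$ with $C=C(G)$. The claim follows since $m/p\le n+2$.
\end{proof}

\subsection{Construction of the test function}

It is essential that the constants in the next statement do not depend on $p$.

\begin{prop}\label{insertion}
Let $1\le p<\infty$ and $\varepsilon>0$, and suppose that $W_p^p>2(3\varepsilon)^p$. There exist a $1$-Lipschitz function $r:G\to[\varepsilon,D]$, finitely many balls $B_i=B(x_i,r_i/2)$ with $r_i=r(x_i)$, a smooth partition of unity $\varphi_i\ge0$, and a real function $h\in C^\infty(G)$ with the following properties. Here
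\[ w=\sum_i(3r_i)^p\varphi_i,\qquad\overline w=\sum_i(3r_i)^p\mathbf 1_{B_i}. \]
\begin{enumerate}
\item[(a)] Each point lies in $O(1)$ of the balls $B_i$. The function $\varphi_i$ is supported in $B_i$, $\int\varphi_i\dd\mu_G\gg r_i^n$, and $|\nabla^k\varphi_i|\ll r_i^{-k}$ for $k\ge0$.
\item[(b)] $W_p^p\le2(3\varepsilon)^p+\int h\dd\sigma-\int w\dd\nu_2$.
\item[(c)] If $k\ge1$ and $\rho(x,y)\le\varepsilon/6$, then $|\nabla^kh(y)|\ll r(x)^{-k}\overline w(x)$.
\end{enumerate}
The implied constants depend only on $G$ and $k$.
\end{prop}

\begin{proof}
For a Lipschitz cost on a compact space, the dual Kantorovich problem has continuous maximizers \cite[Theorem 5.10]{Villani}. Subtracting a constant from one of them, we obtain continuous $u,v$ with
\begin{equation}\label{dual}
\begin{split} u(x)-v(y)&\le\rho(x,y)^p-2(3\varepsilon)^p\qquad(x,y\in G),\\ \int u\dd\nu_1-\int v\dd\nu_2&=W_p^p-2(3\varepsilon)^p>0.\end{split}
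\end{equation}
Consider
\[ \Phi(x,t)=\max_{B(x,t)}u-\min_{B(x,t)}v+(3t)^p. \]
This is strictly increasing in $t$, and continuous in $t$ because $\rho$ is a geodesic metric. The two lines of \eqref{dual} give $\Phi(x,\varepsilon)<0$ and $\Phi(x,D)>0$. Let $r(x)$ be the unique zero of $\Phi(x,\cdot)$. From $B(x,r(x))\subseteq B(y,r(x)+\rho(x,y))$ we get $\Phi(y,r(x)+\rho(x,y))\ge0$. Hence $r(y)\le r(x)+\rho(x,y)$, and $r$ is $1$-Lipschitz.

Choose a maximal family of pairwise disjoint balls $B(x_i,r(x_i)/10)$; it is finite as $r\ge\varepsilon$. For every $x$ there is an $i$ with
\[ \rho(x,x_i)\le\frac{r(x)+r_i}{10}\le\frac{2r_i+\rho(x,x_i)}{10}, \]
so the balls $B(x_i,r_i/4)$ cover $G$. The Lipschitz property also gives
\begin{equation}\label{comparable}
r_i/2\le r\le3r_i/2\qquad\text{on }B_i.
\end{equation}
For the indices with $x\in B_i$, the disjoint balls $B(x_i,r_i/10)$ thus lie in $B(x,2r(x))$ and have measure $\gg r(x)^n$. There are consequently $O(1)$ such indices.

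Take smooth $0\le\psi_i\le1$, equal to $1$ on $B(x_i,r_i/4)$ and supported in $B(x_i,r_i/3)$, with $|\nabla^k\psi_i|\ll r_i^{-k}$. For example, convolve the indicator of $B(x_i,7r_i/24)$ with a bump function in exponential coordinates whose radius is a small multiple of $r_i$. Then $1\le\sum_j\psi_j\ll1$, and $\varphi_i=\psi_i/\sum_j\psi_j$ satisfies (a) by \eqref{comparable}.

Set $u_i=\max_{B(x_i,r_i)}u$ and $h=\sum_iu_i\varphi_i$. The equation $\Phi(x_i,r_i)=0$ shows that $u\le u_i\le v-(3r_i)^p$ on $B_i$. Hence $u\le h\le v-w$ on $G$, and (b) follows from \eqref{dual}.

If $B_i$ meets $B_j$, then every point of $B(x_i,r_i)$ is within $3\max\{r_i,r_j\}$ of every point of $B(x_j,r_j)$. By \eqref{dual},
\[ u_i-u_j=\max_{B(x_i,r_i)}u-\min_{B(x_j,r_j)}v+(3r_j)^p\le2\big(3\max\{r_i,r_j\}\big)^p, \]
and by symmetry the same bound holds for $|u_i-u_j|$. Given $y$, choose $j$ with the largest $r_j$ among the indices $i$ for which $y\in B(x_i,r_i/3)$. Differentiating $h-u_j=\sum_i(u_i-u_j)\varphi_i$ at $y$ gives $|\nabla^kh(y)|\ll(3r_j)^pr_j^{-k}$. If $\rho(x,y)\le\varepsilon/6$, then $x\in B_j$, and (c) follows from \eqref{comparable}.
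\end{proof}

With these objects fixed, let $A=\sum_i(3r_i)^{p+n}$. Property (a) yields
\begin{equation}\label{mass}
\sum_ir_i^n\ll1,\qquad\int w\dd\mu_G\asymp\int\overline w\dd\mu_G\asymp A.
\end{equation}

\subsection{Decay of the Fourier transform}

We express the Fourier decay of $h$ in dual form. In this subsection $1\le s\le p<\infty$, $1\le q\le2$, and constants depend only on $G$ and $s$. Let $F=r^{-s}\overline w$ and $l=\lceil s/2\rceil$. For $t>0$ and smooth $f$ of mean zero, let
\[ J_tf=t^{-1}|\nabla L^{-1}f|+t^{-2l-1}|\nabla L^{-l-1}f|. \]

\begin{lem}\label{Fnorm}
We have $\|F\|_q\ll A^{1-1/(p\theta)}$.
\end{lem}

\begin{proof}
By (a) and \eqref{comparable}, $\|F\|_q^q\ll\sum_i(3r_i)^{(p-s)q+n}$. If $p\le sq'$, then $(p-s)q\le p$. H\"older's inequality with the weights $(3r_i)^n$ and \eqref{mass} bound the sum by $O(A^{(p-s)q/p})$, so $\|F\|_q\ll A^{1-s/p}$. If $p\ge sq'$, then $(p-s)q+n\ge p+n$, and the sum is at most $A^{((p-s)q+n)/(p+n)}$. In that case $\|F\|_q\ll A^{1-(s+n/q')/(p+n)}$.
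\end{proof}

\begin{lem}\label{local}
For $t>0$ and smooth $f$ of mean zero,
\[ \left|\int hf\dd\mu_G\right|\ll\int F\min\left\{(r/t)^{s-1},\,t/r\right\}t^sJ_tf\dd\mu_G. \]
\end{lem}

\begin{proof}
Integration by parts gives
\[ \int hf\dd\mu_G=\sum_i\sum_{k=1}^n\int\varphi_i(X_kh)(X_kL^{-1}f)\dd\mu_G. \]
If $r_i\le t$, then by (c) the term with indices $i,k$ is
\[ \ll\int_{B_i}r^{-1}\overline w\,tJ_tf\dd\mu_G=\int_{B_i}F(r/t)^{s-1}t^sJ_tf\dd\mu_G, \]
and $r/t\le3/2$ on $B_i$. If $r_i>t$, write $X_kL^{-1}f=L^lX_kL^{-l-1}f$ and move $L^l$ to the other factor. By (a) and (c), $|L^l(\varphi_iX_kh)|\ll r^{-2l-1}\overline w\mathbf 1_{B_i}$, so the term is
\[ \ll\int_{B_i}F(t/r)^{2l+1-s}t^sJ_tf\dd\mu_G. \]
Here $2l+1-s\ge1$, and $t/r\le2$ on $B_i$. In both cases the power of $r/t$ is at most a constant times the stated minimum. It remains to sum over $i$, using the bounded overlap.
\end{proof}

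\begin{prop}\label{decay}
For smooth $f$ of mean zero,
\[ \left|\int hf\dd\mu_G\right|\ll A^{1-1/(p\theta)}E_{s,q}(f). \]
If $s=1$, then $E_{s,q}(f)$ may be replaced by $\|\nabla L^{-1}f\|_{q'}$.
\end{prop}

\begin{proof}
If $s=1$, then $|\nabla h|\ll F$, and integration by parts bounds the integral by $O(\|F\|_q\|\nabla L^{-1}f\|_{q'})$. Moreover, $\|\nabla L^{-1}f\|_{q'}\ll E_{1,q}(f)$ by \eqref{HY} and $\|\mathrm d\pi(X_k)\|_{\mathrm{op}}\le\kappa_\pi^{1/2}$. Now apply Lemma \ref{Fnorm}.

Let $s>1$. For $j\in\mathbb Z$, let $f_j$ be the part of the Fourier series of $f$ with $2^j\le\kappa_\pi^{1/2}<2^{j+1}$, and let $g_j=2^{-js}J_{2^{-j}}f_j$. As before, \eqref{HY} gives $\|g_j\|_{q'}\ll E_{s,q}(f_j)$. At every point of $G$,
\[ \sum_{j\in\mathbb Z}\min\{(2^jr)^{s-1},(2^jr)^{-1}\}\ll1. \]
Applying Lemma \ref{local} to each $f_j$ with $t=2^{-j}$, we therefore obtain
\[ \left|\int hf\dd\mu_G\right|\ll\int F\sup_jg_j\dd\mu_G\le\|F\|_q\Big\|\sup_jg_j\Big\|_{q'}. \]
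Since $q\le q'$, the last norm is at most $(\sum_j\|g_j\|_{q'}^q)^{1/q}\ll E_{s,q}(f)$. Lemma \ref{Fnorm} completes the proof.
\end{proof}

The unknown quantity $A$ is eliminated by the elementary inequality
\begin{equation}\label{young}
BA^{1-1/(p\theta)}-aA\le\big(a^{1/p-\theta}B^\theta\big)^p\qquad(a>0,\ B\ge0).
\end{equation}
Indeed, the left side is nonpositive if $A\ge A_0=(B/a)^{p\theta}$, and is at most $BA_0^{1-1/(p\theta)}=aA_0$ otherwise. When $\theta=1/p$, inequality \eqref{young} also holds for $a=0$.

\begin{proof}[Proof of Proposition \ref{comparison}]
Let $p<\infty$. We may assume $W_p>0$ and apply Proposition \ref{insertion} with any small $\varepsilon$. Write $E_j$ for the relevant norm of $f_j$. By (b), \eqref{mass} and Proposition \ref{decay}, there are $0<\delta\le1\le C$, depending only on $G,s_1,s_2$, such that
\[ W_p^p\le2(3\varepsilon)^p+\sum_{j=1}^2\left(CE_jA^{1-1/(p\theta_j)}-\delta cA\right). \]
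Use \eqref{young} and take $p$th roots. As $1/p\le\theta_j\le1$, the result is
\[ W_p\le6\varepsilon+\frac C\delta\sum_{j=1}^2c^{1/p-\theta_j}E_j^{\theta_j}. \]
Now let $\varepsilon\to0$. The constant is independent of $p$, so the case $p=\infty$ follows in the limit.
\end{proof}

\subsection{The smoothing procedure}

\begin{proof}[Proof of Theorem \ref{main}]
It is enough to treat $p<\infty$, again by passing to the limit. Put $E=E_{s,q}(\sigma,M)$. We prove the inequality separately with each of the two possible first terms.

\medskip
\noindent\emph{The term $p/M$.} If $M<C_0p$, then $W_p\le D\ll p/M$. Otherwise take $K$ from Lemma \ref{kernel}. Coupling $x$ with $xy$, where $y$ is independent of $x$ and has density $K$, gives $W_p(\nu_j,\nu_j*K)\ll p/M$. Further, $\nu_2*K\ge c\mu_G$, and $\sigma*K$ is smooth with $E_{s,q}(\sigma*K)\le E$. Apply Proposition \ref{comparison} to $\nu_1*K$ and $\nu_2*K$, and use the triangle inequality.

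\medskip
\noindent\emph{The term $b/(cM)$.} We may assume $c>0$, $b<\infty$ and $M\ge C_0$. This time let $K$ be the kernel given by Lemma \ref{kernel} for the exponent $1$, so that $\int|y|K(y)\dd\mu_G(y)\le C_1/M$ with $C_1=C_1(G)$. Let
\[ Tf(x)=\int_Gf(xy)K(y)\dd\mu_G(y). \]
Since $K$ is central and symmetric, $T$ is self-adjoint and commutes with all translations and with the vector fields $X_i$. It multiplies the entries of $\pi$ by a scalar in $[-1,1]$, which vanishes for $|\lambda_\pi|\ge M$.

Choose $Y(y)\in\mathfrak g$ measurably with $\exp Y(y)=y$ and $|Y(y)|=|y|$, and set
\[ \mathcal Rf(x)=\int_G\int_0^1f\big(x\exp(tY(y))\big)\,|y|K(y)\dd t\dd\mu_G(y). \]
This is an integral of right translations against a positive measure of mass at most $C_1/M$. Every smooth vector-valued $f$ satisfies $|(I-T)f|\le\mathcal R|\nabla f|$. By induction,
\begin{equation}\label{iterate}
|(I-T)^kf|\le\mathcal R^k|\nabla^kf|\qquad(k\ge1).
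\end{equation}

Let $k=\lceil s\rceil$ and $\varepsilon=C_2b/(cM)$, where $C_2\ge\max\{1,12C_1\}$ will be chosen below. Until then, no constant depends on $C_2$. If $W_p^p\le2(3\varepsilon)^p$ we are done. Otherwise apply Proposition \ref{insertion}, and put $\Gamma=r^{-k}\overline w$. By Markov's inequality, at least half of the mass of $K$ lies in $B(e,\varepsilon/6)$. Hence (c) implies $|\nabla^kh|\ll T\Gamma$, and \eqref{iterate} gives $|(I-T)^kh|\le C_3T\mathcal R^k\Gamma$ with $C_3=C_3(G,s)$. With $S=I-(I-T)^k$, we have thus found a majorant
\[ h^+=Sh+C_3T\mathcal R^k\Gamma\ge h \]
whose Fourier transform vanishes for $|\lambda_\pi|\ge M$.

The function $(I-T)^kh$ has mean zero, $r\ge\varepsilon$, and $M\varepsilon\ge1$. Using \eqref{mass}, we get
\begin{equation}\label{majorant}
\int h\dd\sigma-\int h^+\dd\sigma\le\int(h^+-h)\dd\nu_2\le b\int(h^+-h)\dd\mu_G\ll\frac{bA}{(M\varepsilon)^k}\le\frac{cA}{C_2}.
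\end{equation}
Next, $S\sigma$ and $T\sigma$ are trigonometric polynomials of mean zero, and
\[ \int h^+\dd\sigma=\int h\,S\sigma\dd\mu_G+C_3\int(\mathcal R^k\Gamma)\,T\sigma\dd\mu_G. \]
We have $E_{s,q}(S\sigma)\le(1+2^k)E$, so the first integral is $O(A^{1-1/(p\theta)}E)$ by Proposition \ref{decay}. The second obeys the same bound by Lemma \ref{Fnorm}, because
\[ \|\mathcal R^k\Gamma\|_q\ll M^{-k}\varepsilon^{s-k}\|F\|_q\le M^{-s}\|F\|_q,\qquad\|T\sigma\|_{q'}\le E_{0,q}(\sigma,M)\ll M^sE. \]
Here we used \eqref{HY} and \eqref{weyl}.

Finally, $\int w\dd\nu_2\gg cA$ by \eqref{mass}. Choose $C_2=C_2(G,s)$ so large that the error in \eqref{majorant} is at most half of this integral. Property (b) then becomes
\[ W_p^p\le2(3\varepsilon)^p+CEA^{1-1/(p\theta)}-\delta cA \]
with $0<\delta\le1\le C$ depending only on $G$ and $s$. By \eqref{young}, we conclude that $W_p\le6\varepsilon+(C/\delta)c^{1/p-\theta}E^\theta$.
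\end{proof}

\section{Proof of Theorem \ref{critical}}\label{criticalproof}

The logarithm in the usual estimate arises because about $\log N$ scales contribute equally. By Lemma \ref{local}, at a point $x$ only the scales near $r(x)$ matter. If $\nu$ has enough mass near $x$ at that scale, the margin $w$ absorbs their contribution. The remaining points and scales are controlled by Lemma \ref{holes}, whose proof borrows a computation from Littlewood--Paley theory \cite[Chapter IV]{Stein}. All constants in this section depend only on $G$.

We need the standard bounds for the kernel $H_t$ of $e^{-tL}$ \cite[Chapter V]{VSC}: for $0<t\le1$ and fixed $k\ge0$,
\begin{equation}\label{heat}
H_t(x)\gg t^{-n/2}e^{-C|x|^2/t},\qquad|\nabla^kH_t(x)|\ll t^{-(n+k)/2}e^{-|x|^2/(Ct)}.
\end{equation}
For $t\ge1$ we have $H_t\asymp1$, and the derivatives of $H_t$ decay exponentially in $t$. The kernel of $e^{-t\sqrt L}$ is $P_t=\frac t{2\sqrt\pi}\int_0^\infty u^{-3/2}e^{-t^2/(4u)}H_u\dd u$. Inserting these bounds gives
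\begin{equation}\label{poisson}
P_t(x)\asymp t\,(t+|x|)^{-n-1}\qquad(0<t\le1).
\end{equation}
Let $U(x,t)=\int P_t(y^{-1}x)\dd\nu(y)$, and for integers $j\ge0$ put
\[ U_j(x)=U(x,2^{-j}),\qquad m_j(x)=2^{jn}\nu(B(x,2^{-j})),\qquad\Theta_j=\big(U_j^{1/4}-U_{j+1}^{1/4}\big)^2. \]

\begin{lem}\label{holes}
We have $\sum_{k\ge0}\int\Theta_k\dd\mu_G\le1$, and for all $i,j\ge0$, pointwise on $G$,
\[ 2^{-|i-j|/2}U_i^{1/2}\ll2^{-|i-j|/2}m_j^{1/2}+\sum_{k\ge0}2^{-|i-k|/4}\Theta_k. \]
\end{lem}

\begin{proof}
The function $U$ is smooth and positive, and $\partial_t^2U=LU$. Hence $\mathcal I(t)=\int U(x,t)^{1/2}\dd\mu_G(x)$ satisfies $0<\mathcal I\le1$ and
\[ -\mathcal I''(t)=\frac14\int U^{-3/2}\big(|\partial_tU|^2+|\nabla U|^2\big)\dd\mu_G\ge4\int\big|\partial_t(U^{1/4})\big|^2\dd\mu_G. \]
A positive concave function on $(0,\infty)$ obeys $0\le t\mathcal I'(t)\le\mathcal I(t)$. Integration by parts therefore gives $-\int_0^\infty t\mathcal I''(t)\dd t\le1$. By the Cauchy--Schwarz inequality, $\Theta_k\le\int_{2^{-k-1}}^{2^{-k}}t|\partial_t(U^{1/4})|^2\dd t$, and the first claim follows.

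For an integer $a\ge1$, split the integral defining $U_{j+a}(x)$ into the ball $B(x,2^{-j})$ and its complement. By \eqref{poisson}, $U_{j+a}\le C2^{an}m_j+C2^{-a}U_j$. Fix $a$ with $C2^{-a}\le1/16$. Then $U_{j+a}^{1/4}\le O(m_j^{1/4})+U_j^{1/4}/2$, and so
\[ U_j^{1/4}\ll m_j^{1/4}+\sum_{k=j}^{j+a-1}\Theta_k^{1/2}. \]
Telescoping from $j$ to $i$ and squaring, we get
\[ U_i^{1/2}\ll m_j^{1/2}+(1+|i-j|)\sum_{\substack{k\ge0\\|k-i|\le|i-j|+a}}\Theta_k. \]
In this range $(1+|i-j|)2^{-|i-j|/2}\ll2^{-|i-k|/4}$, which proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{critical}]
Let $\nu_1=\overline\nu_N$, $\nu_2=\nu$, $s=p=n/2$ and $l=\lceil p/2\rceil$. With $I_0=[1,\infty)$ and $I_i=[4^{-i},4^{1-i})$ for $i\ge1$, define
\[ f_i=\frac1{l!}\int_{I_i}(tL)^{l+1}e^{-tL}\sigma\,\frac{\mathrm dt}t. \]
These functions are smooth and have mean zero. Since $\sigma(G)=0$, we have $\int h\dd\sigma=\sum_{i\ge0}\int hf_i\dd\mu_G$ for every smooth $h$.

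By \eqref{heat} and the decay for $t\ge1$, each of $2^iX_kL^{-1}f_i$ and $2^{i(2l+1)}X_kL^{-l-1}f_i$ has the form $\int\Psi(y^{-1}x)\dd\sigma(y)$, with a deterministic kernel satisfying $|\Psi(x)|\ll2^{in}e^{-4^i|x|^2/C}$. In particular $|\Psi|^2\ll2^{in}P_{2^{-i}}$ by \eqref{poisson}. Pairwise independence now gives $\E(J_{2^{-i}}f_i(x))^2\ll N^{-1}2^{in}U_i(x)$. As $2p=n$, the random functions
\[ Z_i=N^{1/2}2^{-ip}U_i^{-1/2}J_{2^{-i}}f_i,\qquad Y_j=\sum_{i\ge0}2^{-|i-j|/2}Z_i \]
satisfy $\E Z_i(x)^2\ll1$ and $\E Y_j(x)^2\ll1$, uniformly in $i$, $j$ and $x$.

Let $\varepsilon=N^{-1/n}$, and fix a sample for which $W_p^p>2(3\varepsilon)^p$. Apply Proposition \ref{insertion}, and let $j(x)$ be the least integer $j\ge0$ with $2^{-j}\le r(x)/2$. Then $2^{-j(x)}\asymp r(x)$ and $2^{j(x)}\le4/\varepsilon$. We have $F=r^{-p}\overline w\ll1$ and $p-1\ge1/2$. Lemma \ref{local} with $t=2^{-i}$, followed by Lemma \ref{holes}, shows that
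\begin{equation}\label{gain}
\begin{split}\left|\int h\dd\sigma\right|&\ll N^{-1/2}\int\sum_{i\ge0}2^{-|i-j(x)|/2}Z_i(x)U_i(x)^{1/2}\dd\mu_G(x)\\&\ll N^{-1/2}\int m_{j(x)}(x)^{1/2}Y_{j(x)}(x)\dd\mu_G(x)+N^{-1/2}\Xi,\end{split}
\end{equation}
where $\Xi=\sum_{i,k\ge0}2^{-|i-k|/4}\int Z_i\Theta_k\dd\mu_G$. The functions $\Theta_k$ are deterministic, so $\E\Xi\ll1$ by Lemma \ref{holes}.

If $\rho(x,y)\le r(x)/2$, then $r(x)\asymp r(y)$ and $\rho(x,y)\le r(y)$. Also $w\ge(2r)^p$ by \eqref{comparable}. Fubini's theorem thus gives
\begin{equation}\label{penalty}
\int2^{-j(x)p}m_{j(x)}(x)\dd\mu_G(x)\ll\int r(y)^{p-n}\mu_G\big(B(y,r(y))\big)\dd\nu(y)\ll\int w\dd\nu.
\end{equation}
In \eqref{gain} we use the inequality
\[ N^{-1/2}m_j^{1/2}Y_j\le\delta2^{-jp}m_j+\delta^{-1}N^{-1}2^{jp}Y_j^2. \]
For a small enough constant $\delta>0$, the total contribution of the first summand is at most $\int w\dd\nu$, by \eqref{penalty}. Property (b) then yields
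\[ W_p^p\ll\varepsilon^p+\frac1N\sum_{1\le2^j\le4/\varepsilon}2^{jp}\int Y_j^2\dd\mu_G+N^{-1/2}\Xi. \]
The right side involves neither $h$ nor $r$, and the inequality holds trivially for samples with $W_p^p\le2(3\varepsilon)^p$. Taking expectations, and recalling that $\varepsilon^p=N^{-1/2}$, we arrive at
\[ \E W_p^p\ll\varepsilon^p+N^{-1}\varepsilon^{-p}+N^{-1/2}\ll N^{-1/2}.\qedhere \]
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AKT} M. Ajtai, J. Koml\'os and G. Tusn\'ady: \emph{On optimal matchings.} Combinatorica 4 (1984), 259--264.

\bibitem{BL1} S. Bobkov and M. Ledoux: \emph{A simple Fourier analytic proof of the AKT optimal matching theorem.} Ann. Appl. Probab. 31 (2021).

\bibitem{BL2} S. Bobkov and M. Ledoux: \emph{Fourier analytic bounds for Zolotarev distances, and applications to empirical measures.} Preprint.

\bibitem{BB} K. Bo\l botowski and G. Bouchitt\'e: \emph{Sharp inequalities between Zolotarev and Wasserstein distances in $\mathcal P_2(\mathbb R^d)$.} arXiv:2511.00232.

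\bibitem{Borda1} B. Borda: \emph{Berry--Esseen smoothing inequality for the Wasserstein metric on compact Lie groups.} J. Fourier Anal. Appl. 27 (2021); arXiv:2005.04925.

\bibitem{Borda2} B. Borda: \emph{Empirical measures and random walks on compact spaces in the quadratic Wasserstein metric.} Ann. Inst. Henri Poincar\'e Probab. Stat. 59 (2023).

\bibitem{BC} B. Borda and J.-C. Cuenin: \emph{Smoothing inequalities for transport metrics in compact spaces.} arXiv:2510.21380.

\bibitem{BG} B. Borda and F. Giannoni: \emph{Equidistribution of number theoretic point sets in the torus and the sphere in Wasserstein metric and $L^2$ discrepancy.} arXiv:2610.10881.

\bibitem{BS} L. Brown and S. Steinerberger: \emph{On the Wasserstein distance between classical sequences and the Lebesgue measure.} Trans. Amer. Math. Soc. 373 (2020).

\bibitem{Cassels} J. W. S. Cassels: \emph{An Introduction to Diophantine Approximation.} Cambridge University Press, 1957.

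\bibitem{CGT} L. Colzani, G. Gigante and G. Travaglini: \emph{Trigonometric approximation and a general form of the Erd\H os Tur\'an inequality.} Trans. Amer. Math. Soc. 363 (2011).

\bibitem{FG} N. Fournier and A. Guillin: \emph{On the rate of convergence in Wasserstein distance of the empirical measure.} Probab. Theory Related Fields 162 (2015), 707--738.

\bibitem{Ilmanen} T. Ilmanen: \emph{The level-set flow on a manifold.} Proc. Sympos. Pure Math. 54, Part 1, Amer. Math. Soc., 1993.

\bibitem{LPS} A. Lubotzky, R. Phillips and P. Sarnak: \emph{Hecke operators and distributing points on the sphere I, II.} Comm. Pure Appl. Math. 39 (1986) and 40 (1987).

\bibitem{Peyre} R. Peyre: \emph{Comparison between $W_2$ distance and $\dot H^{-1}$ norm, and localisation of Wasserstein distance.} arXiv:1104.4631.

\bibitem{Rio} E. Rio: \emph{Upper bounds for minimal distances in the central limit theorem.} Ann. Inst. Henri Poincar\'e Probab. Stat. 45 (2009), 802--817.

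\bibitem{ST} M. Sodin and B. Tsirelson: \emph{Uniformly spread measures and vector fields.} arXiv:0801.2505.

\bibitem{Stein} E. M. Stein: \emph{Singular Integrals and Differentiability Properties of Functions.} Princeton University Press, 1970.

\bibitem{VSC} N. Th. Varopoulos, L. Saloff-Coste and T. Coulhon: \emph{Analysis and Geometry on Groups.} Cambridge University Press, 1992.

\bibitem{Villani} C. Villani: \emph{Optimal Transport: Old and New.} Springer, 2009.

\end{thebibliography}

\end{document}
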